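\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{(#1\mid #2)}

\begin{document}

\title{Inducing irreducible representations without direct integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Echterhoff and Williams that an
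irreducible representation $\rho\rtimes V$ of $A\rtimes_\alpha G_P$, with
$\rho$ homogeneous and $\ker\rho=P$, induces to an irreducible
representation of $A\rtimes_\alpha G$. Direct integrals and Effros's ideal
center decomposition are replaced by the Stone--Weierstrass theorem,
applied to the functions $s\mapsto\|\rho(\alpha_s^{-1}(a))\|$. The proof
needs no separability. An example shows that homogeneity cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note concerns the irreducibility of representations of a crossed
product $A\rtimes_\alpha G$ which are induced from the stabilizer of an
ideal. Throughout, $(A,G,\alpha)$ is a $C^*$-dynamical system with $G$
locally compact, ideals are closed and two-sided, and representations are
nondegenerate. The stabilizer of an ideal $P$ of $A$ is the closed subgroup
\[
  G_P:=\{\,s\in G:\alpha_s(P)=P\,\}.
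\]

\begin{definition}
A representation $\rho$ of a $C^*$-algebra is \emph{homogeneous} if
$\ker\sigma=\ker\rho$ for each nonzero subrepresentation $\sigma$ of $\rho$.
\end{definition}

For separable systems, the following is the main theorem of Echterhoff and
Williams \cite[Theorem~1.7]{EW}. We prove it for all systems.

\begin{thm}\label{thm-main}
Let $(A,G,\alpha)$ be a $C^*$-dynamical system and $P$ an ideal of $A$. If
$\rho\rtimes V$ is an irreducible representation of $A\rtimes_\alpha G_P$
such that $\rho$ is homogeneous and $\ker\rho=P$, then the representation
$\Ind_{G_P}^G(\rho\rtimes V)$ of $A\rtimes_\alpha G$ is irreducible.
\end{thm}

For commutative $A$ the result goes back to Mackey \cite{Mac}, and Williams
removed separability in that case \cite[Proposition~4.2]{W81}. The proof in
\cite{EW} adapts an argument of Sauvageot \cite{Sau}. Write the induced
representation as $\pi\rtimes U$. By the imprimitivity theorem, it is
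enough to show that $\pi(A)''$ contains the multiplication operators coming
from $G/G_P$. To do so, Echterhoff and Williams choose a Borel cross
section, express $\pi$ as a direct integral of homogeneous representations,
and apply Effros's theorem on ideal center decompositions
\cite[Theorem~1.10]{Eff}. The extension to Fell bundles by Ionescu and
Williams \cite{IW} also decomposes the induced representation over $G/G_P$,
and also assumes separability.

We keep the reduction to multiplication operators, but obtain these
operators directly. The point is that the functions
\[
  N_a(sG_P):=\|\rho(\alpha_s^{-1}(a))\|\qquad(a\in A,\ a\ge0)
\]
are \emph{continuous} on $G/G_P$ and separate its points. Homogeneity shows
that multiplication by the indicator function of $\{N_a>c\}$ is the limit
under $\pi$ of an approximate identity for the ideal generated by
$(a-c)_+$. So multiplication by $N_a$ belongs to $\pi(A)''$, and the
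Stone--Weierstrass theorem supplies the remaining multiplication operators.
This argument, Proposition~\ref{prop-key}, takes the place of the cross
section, the direct integral and Effros's theorem. We also prove the part
of the imprimitivity theorem that is needed, so \S\ref{sec-proof} assumes
nothing from the theory of induced representations beyond their
construction.

\begin{remark}
The projections attached to ideals are those which generate Effros's ideal
center \cite{Eff}, and the use of norm functions to separate ideals is due
to Fell \cite{Fell}. For commutative $A$, the operator $\pi(a)$ is itself
multiplication by $N_a$, so our argument can be viewed as an extension of
the commutative one in \cite{W81}. The proof in \S\ref{sec-imp} uses the
familiar device of smoothing vectors and evaluating them at the identity,
as in \O rsted \cite{Ors}.
\end{remark}

Separability can now be dropped from two related results, namely
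\cite[Proposition~2.1]{Sau} and the first assertion of
\cite[Proposition~1.8]{EW}.

\begin{cor}\label{cor}
Let $(A,G,\alpha)$ be a $C^*$-dynamical system, and let $\rho\rtimes V$ be
a representation of $A\rtimes_\alpha G_P$ with $\ker\rho=P$.
\begin{enumerate}
\item[(a)] If $\rho$ and $\rho\rtimes V$ are homogeneous, then so is
$\Ind_{G_P}^G(\rho\rtimes V)$.
\item[(b)] If $P$ is a locally closed point of $\Prim(A)$ and
$\rho\rtimes V$ is irreducible, then so is $\Ind_{G_P}^G(\rho\rtimes V)$.
\end{enumerate}
\end{cor}

A system is said in \cite{EW} to satisfy \emph{strong-EHI} if
Theorem~\ref{thm-main} holds for all primitive $P$ without the homogeneity
hypothesis. Whether every separable system does so is left open in
\cite{EW} and \cite{Kam}. Example~\ref{ex} shows that the answer is no.

\section{Irreducibility of induced representations}\label{sec-proof}

\subsection{The Induced Representation on Continuous Functions}

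We recall the standard construction (see \cite[\S\S2.6 and 6.1]{FolH}). Let
$H$ be a closed subgroup of $G$, write $\dot s:=sH$, and fix left Haar
measures on $G$ and $H$. There are a continuous function
$\varphi:G\to(0,\infty)$, satisfying
$\varphi(st)=\Delta_H(t)\Delta_G(t)^{-1}\varphi(s)$ for $t\in H$, and a
Radon measure $\beta$ of full support on $G/H$ such that
\begin{equation}\label{eq-weil}
  \int_G g(s)\varphi(s)\,ds=\int_{G/H}\int_H g(st)\,dt\,d\beta(\dot s)
  \qquad(g\in C_c(G)).
\end{equation}

Let $(\rho,V)$ be a covariant representation of $(A,H,\alpha)$ on $\cH$,
and put $\rho_s:=\rho\circ\alpha_s^{-1}$ for $s\in G$. Let $\cF$ be the
space of continuous functions $\xi:G\to\cH$ such that
\[
  \xi(st)=V_t^{-1}\xi(s)\quad(s\in G,\ t\in H),\qquad
  \|\xi\|^2:=\int_{G/H}\|\xi(s)\|^2\,d\beta(\dot s)<\infty,
\]
and let $\cV$ be its Hilbert space completion. The subspace $\cF_c$ of
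functions with compact support modulo $H$ is nonzero and dense. The induced
representation $\Ind_H^G(\rho\rtimes V)$ is $\pi\rtimes U$ acting on $\cV$,
where for $\xi\in\cF$
\[
  (\pi(a)\xi)(s):=\rho_s(a)\xi(s),\qquad
  (U_r\xi)(s):=\Bigl(\frac{\varphi(r^{-1}s)}{\varphi(s)}\Bigr)^{1/2}
  \xi(r^{-1}s).
\]
This is equivalent to the definition by means of Green's bimodule
\cite[Proposition~5.4]{W07}, and it is the model used in \cite{EW}. Recall
that $\pi\rtimes U$ has the same closed invariant subspaces as the pair
$(\pi,U)$, and likewise for $\rho\rtimes V$.

For a bounded Borel function $\psi$ on $G/H$, the multiplication operator
$M(\psi)$ on $\cV$ is determined by
\[
  \ip{M(\psi)\xi}{\eta}
  =\int_{G/H}\psi(\dot s)\ip{\xi(s)}{\eta(s)}\,d\beta(\dot s)
  \qquad(\xi,\eta\in\cF).
\]
The map $M$ is linear, $\|M(\psi)\|\le\|\psi\|_\infty$, and $M$ restricts
to a unital $*$-homomorphism on $C_b(G/H)$.

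The next lemma is a well-known consequence of the imprimitivity theorem
\cite{Gre}, and it is used in \cite{EW} as well. It holds for every closed
subgroup $H$ and does not involve homogeneity. A direct proof is given in
\S\ref{sec-imp}.

\begin{lemma}\label{lem-imp}
If $\rho\rtimes V$ is irreducible, then $\{0\}$ and $\cV$ are the only
closed subspaces invariant under $\pi(A)$, $U(G)$ and $M(C_c(G/H))$.
\end{lemma}

\subsection{The Norm Functions}

\begin{prop}\label{prop-key}
Suppose that $\rho$ is homogeneous with kernel $P$, and that $H=G_P$. Then
$M(\phi)\in\pi(A)''$ for all $\phi\in C_c(G/H)$.
\end{prop}

\begin{proof}
The set $\cB:=\{\,\psi\in C_b(G/H):M(\psi)\in\pi(A)''\,\}$ is a unital
$C^*$-subalgebra of $C_b(G/H)$. For $a\ge0$ in $A$, put
\[
  N_a(\dot s):=\|\rho_s(a)\|.
\]
This is well defined because $\rho_{st}(a)=V_t^{-1}\rho_s(a)V_t$ for
$t\in H$. It is bounded, and it is continuous because
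$s\mapsto\alpha_s^{-1}(a)$ is norm continuous. If $\dot s\ne\dot r$, then
the ideals $\ker\rho_s=\alpha_s(P)$ and $\ker\rho_r=\alpha_r(P)$ are
distinct, so some $a\ge0$ lies in exactly one of them. Thus the functions
$N_a$ separate the points of $G/H$.

We claim that $N_a\in\cB$. Fix $c>0$, let $O:=\{N_a>c\}$, and let
$(u_\lambda)$ be an increasing approximate identity for the ideal $I$
generated by $(a-c)_+$. By functional calculus, $\rho_s(I)\ne0$ exactly
when $\dot s\in O$. Since $\rho_s$ is homogeneous, in that case no nonzero
subrepresentation of $\rho_s$ vanishes on $I$. Hence $\rho_s|_I$ is
nondegenerate, and $\rho_s(u_\lambda)\to1$ strongly. For $\dot s\notin O$
we have $\rho_s(u_\lambda)=0$. So for $\xi\in\cF$, monotone convergence
gives\footnote{If $A$ is separable, $(u_\lambda)$ can be taken to be a
sequence. In general we use the fact that, for a Radon measure, the
monotone convergence theorem holds for increasing nets of nonnegative
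continuous functions \cite[Proposition~7.12]{FolR}.}
\[
  \ip{\pi(u_\lambda)\xi}{\xi}
  =\int_{G/H}\ip{\rho_s(u_\lambda)\xi(s)}{\xi(s)}\,d\beta(\dot s)
  \longrightarrow\int_O\|\xi(s)\|^2\,d\beta(\dot s).
\]
By polarization, the bounded net $\pi(u_\lambda)$ converges weakly to
$M(1_O)$, and so $M(1_O)\in\pi(A)''$. Since the finite sums
$\frac1n\sum_{k\ge1}1_{\{N_a>k/n\}}$ converge uniformly to $N_a$, the claim
follows.

Thus $\cB$ separates points. Let $\phi\in C_c(G/H)$, which we may assume to
be real-valued. Given a compact set $K\subset G/H$ and $\epsilon>0$, the
Stone--Weierstrass theorem provides a real $\psi\in\cB$ with
$|\psi-\phi|\le\epsilon$ on $K$. Truncating $\psi$ at $\pm\|\phi\|_\infty$
preserves this estimate and keeps $\psi$ in the $C^*$-algebra $\cB$. Then
\[
  \|M(\psi)\|\le\|\phi\|_\infty\qquad\text{and}\qquad
  \|M(\psi)\xi-M(\phi)\xi\|\le\epsilon\|\xi\|
\]
for all $\xi\in\cF_c$ supported over $K$. As $K$ increases and
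$\epsilon\to0$, these operators $M(\psi)$ converge strongly to $M(\phi)$.
Hence $M(\phi)\in\pi(A)''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $H=G_P$, and let $\cW$ be a closed subspace invariant under $\pi$ and
$U$. The projection onto $\cW$ lies in $\pi(A)'$, so it commutes with
$M(C_c(G/H))$ by Proposition~\ref{prop-key}. By Lemma~\ref{lem-imp}, $\cW$
is $\{0\}$ or $\cV$.
\end{proof}

\subsection{A Direct Proof of the Imprimitivity Lemma}\label{sec-imp}

\begin{proof}[Proof of Lemma~\ref{lem-imp}]
We first check that $U(f):=\int_Gf(r)U_r\,dr$ maps $\cV$ into $\cF$ for
each $f\in C_c(G)$. If $\xi\in\cF_c$, then by Fubini's theorem and a change
of variable, $U(f)\xi$ is the element of $\cF_c$ given by
\[
  (U(f)\xi)(s)=\int_Gf(sr^{-1})\Delta_G(r)^{-1}
  \Bigl(\frac{\varphi(r)}{\varphi(s)}\Bigr)^{1/2}\xi(r)\,dr.
\]
For $s$ in a compact set $C$, the scalar factor in the integrand is
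uniformly bounded, and it vanishes unless $r$ lies in the compact set
$L:=(\supp f)^{-1}C$. Choose $g\ge0$ in $C_c(G)$ with $g\varphi\ge1$ on
$L$. Applying \eqref{eq-weil} to $g\,\|\xi(\cdot)\|^2$ gives
\[
  \int_L\|\xi(r)\|^2\,dr\le\|\xi\|^2\sup_{s\in G}\int_Hg(st)\,dt,
\]
and the supremum is finite. By the Cauchy--Schwarz inequality,
$\sup_{s\in C}\|(U(f)\xi)(s)\|$ is therefore at most a constant, depending
on $f$ and $C$, times $\|\xi\|$. So if $\xi_n\in\cF_c$ converge to
$\zeta\in\cV$, the functions $U(f)\xi_n$ converge uniformly on compact
sets. By Fatou's lemma their limit belongs to $\cF$ and equals $U(f)\zeta$.

Now let $\cW$ be a closed subspace invariant under $\pi(A)$, $U(G)$ and
$M(C_c(G/H))$. Then $\cW^\perp$ is invariant too. Put
\[
  D(\cW):=\{\,\xi(e):\xi\in\cW\cap\cF\,\}.
\]
If $\cW\ne\{0\}$, then $U(f)\cW\ne\{0\}$ for some $f$, so $\cW\cap\cF$
contains a nonzero function. Translating it by $U$ shows that
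$D(\cW)\ne\{0\}$. The subspace $D(\cW)$ is invariant under $\rho$ and $V$,
because $(\pi(a)\xi)(e)=\rho(a)\xi(e)$ and $(U_t\xi)(e)$ is a positive
multiple of $V_t\xi(e)$ for $t\in H$. Hence $D(\cW)$ is dense in $\cH$.
Likewise, $D(\cW^\perp)$ is dense if $\cW^\perp\ne\{0\}$.

On the other hand, for $\xi\in\cW\cap\cF$ and $\eta\in\cW^\perp\cap\cF$,
\[
  \int_{G/H}\phi(\dot s)\ip{\xi(s)}{\eta(s)}\,d\beta(\dot s)
  =\ip{M(\phi)\xi}{\eta}=0\qquad(\phi\in C_c(G/H)).
\]
Since $\beta$ has full support, the continuous function
$\dot s\mapsto\ip{\xi(s)}{\eta(s)}$ vanishes identically. Thus
$D(\cW)\perp D(\cW^\perp)$. These subspaces cannot both be dense, so $\cW$
or $\cW^\perp$ is zero.
\end{proof}

\section{Consequences and an example}

Nothing in this section is needed for Theorem~\ref{thm-main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) Put $H=G_P$. Green's imprimitivity theorem \cite{Gre} gives a Morita
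equivalence between $A\rtimes_\alpha H$ and $E:=C_0(G/H,A)\rtimes G$, under
which $\rho\rtimes V$ corresponds to $(M\otimes\pi)\rtimes U$. A Morita
equivalence matches subrepresentations and preserves equality of kernels
\cite[\S3.3]{RW}. So all nonzero subrepresentations of
$(M\otimes\pi)\rtimes U$ have the same kernel. The same is then true of
their restrictions to $A\rtimes_\alpha G$, which acts on $E$ by
multipliers. By Proposition~\ref{prop-key}, every subrepresentation of
$\pi\rtimes U$ is such a restriction.

(b) Under these hypotheses $\rho$ is homogeneous, by \cite[Lemma~3.2]{EW},
which does not assume separability. Apply Theorem~\ref{thm-main}.
\end{proof}

Finally, we show that Theorem~\ref{thm-main} fails without homogeneity,
even for a separable AF algebra and a countable locally finite group.

\begin{example}\label{ex}
Let $B:=\mathcal K(\ell^2)+\mathbf C1$, with identity representation
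$\iota$ and with $\chi$ the character that vanishes on
$\mathcal K(\ell^2)$. Let $A:=\bigotimes_{n\ge0}B$, and let the discrete
group $G$ of finitely supported permutations of $\{0,1,2,\dots\}$ act by
permuting the factors. Fix a unit vector $\Omega\in\ell^2$. For a finite
set $F$ of indices, let $\sigma_F$ be the representation of $A$ on
$\cH_F:=\bigotimes_{n\notin F}(\ell^2,\Omega)$ which is $\chi$ on the
factors in $F$ and $\iota$ on the others. It is irreducible, being the GNS
representation of a product of pure states. It kills the compact operators
in the $n$th factor exactly when $n\in F$, so distinct sets $F$ give
distinct kernels. Permuting factors gives unitaries
$W_s:\cH_F\to\cH_{sF}$ with
\[
  W_sW_r=W_{sr}\qquad\text{and}\qquad
  W_s\sigma_F(a)W_s^*=\sigma_{sF}(\alpha_s(a)).
\]
In particular, the primitive ideal $P:=\ker\sigma_{\{0\}}$ has stabilizer
$G_P=\{\,s:s(0)=0\,\}$.

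Let $\pi:=\bigoplus_{(m,n)}\sigma_{\{m,n\}}$, summed over \emph{ordered}
pairs with $m\ne n$, and let $U_s$ carry the summand $(m,n)$ to the summand
$(s(m),s(n))$ by $W_s$. Let $\cH$ be the sum of the summands with $m=0$,
and let $(\rho,V)$ be the restriction of $(\pi,U|_{G_P})$ to $\cH$. The
spaces $U_s\cH$, for $\dot s\in G/G_P$, are mutually orthogonal and span
the space of $\pi$. Hence $\xi\mapsto\sum_{\dot s}U_s\xi(s)$ identifies
$\Ind_{G_P}^G(\rho\rtimes V)$ with $\pi\rtimes U$.

The summands of $\rho=\bigoplus_{n\ge1}\sigma_{\{0,n\}}$ are inequivalent
irreducible representations which $G_P$ permutes transitively, so
$\rho\rtimes V$ is irreducible. Suppose that $a$ lies in the tensor product
of the factors $0,\dots,k$. Since $\iota$ is faithful, we have
$\|\sigma_{\{0,n\}}(a)\|\le\|\sigma_{\{0\}}(a)\|$ for all $n\ge1$, and
equality holds for $n>k$. Thus $\|\rho(a)\|=\|\sigma_{\{0\}}(a)\|$ on a
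dense subalgebra of $A$, and $\ker\rho=P$.

However, the unitary which interchanges the identical summands $(m,n)$ and
$(n,m)$, for all $m\ne n$, commutes with $\pi$ and $U$ and is not a scalar.
So $\Ind_{G_P}^G(\rho\rtimes V)$ is reducible, and $(A,G,\alpha)$ does not
satisfy strong-EHI. We make no claim about \cite[Conjecture~1.2]{EW}, which
asks only that the induced \emph{ideal} be primitive.
\end{example}

\end{document}
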